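# Local smoothing for rough wave equations from the energy flux through light cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp $L^p$–$L^q$ local smoothing theorem of Rozendaal and Schippa for wave equations with $C^r$ coefficients, $r\ge2$. We use no bilinear restriction estimate and no induction on scales. The energy identity shows that a level set of a wave has small measure near every light cone, and a $TT^*$ argument turns this into the sharp bound. No $\varepsilon$ is lost in this step, and we reach the endpoint regularity in a larger region than was known.

## 1. Introduction

### 1.1. The theorem

Let $d\ge2$ and $r\ge2$. Let $g=(g_{ij})$ be a real matrix function on $\mathbb R^d$ with $g(x)\xi\cdot\xi\gtrsim|\xi|^2$. We assume that its entries lie in $W^{2,\infty}\cap C^r_*$, where $C^r_*=B^r_{\infty,\infty}$. This includes coefficients with bounded $C^r$ norm, or bounded $C^{r-1,1}$ norm if $r$ is an integer. Consider
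$$\partial_t^2u=\operatorname{div}(g\nabla u),\qquad u(0)=u_0,\qquad \partial_tu(0)=u_1. \tag{1.1}$$
Put
$$\mathfrak Q=\Big(\frac1{p_*},\frac1{q_*}\Big)=\Big(\frac{(d-1)(d+3)}{2(d^2+2d-1)},\ \frac{d^2-1}{2(d^2+2d-1)}\Big).$$
Let $\mathcal T_l$ be the closed triangle with vertices $(0,0),(1,0),\mathfrak Q$, and $\mathcal T_u$ the closed triangle with vertices $(\frac12,\frac12),(1,0),\mathfrak Q$. For $1\le p,q\le\infty$ set
$$s(p)=\frac{d-1}2\Big(\frac12-\frac1p\Big),\qquad \alpha(p,q)=\max\Big\{\frac{d-1}2-\frac{d+1}q+\frac1p,\ \frac{d+1}2\Big(\frac1p-\frac1q\Big)\Big\}.$$
The maximum equals its first entry on $\mathcal T_l$ and its second entry on $\mathcal T_u$.

**Theorem 1.** *Let $2\le p<q\le\infty$, $(\frac1p,\frac1q)\in\mathcal T_l\cup\mathcal T_u$ and $r>\max(2s(p)+1,\alpha(p,q))$. Suppose that either*

1. *$\alpha>\alpha(p,q)$, or*
2. *$\alpha=\alpha(p,q)$, and $(\frac1p,\frac1q)$ lies in the interior of $\mathcal T_l$ or in the interior of $\mathcal T_u$.*

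*Then the solution of (1.1) satisfies*
$$\|u\|_{L^q([0,1]\times\mathbb R^d)}\lesssim\|u_0\|_{W^{\alpha,p}}+\|u_1\|_{W^{\alpha-1,p}},$$
*and also*
$$\|u\|_{L^q([0,1]\times\mathbb R^d)}\lesssim\|u_0\|_{\mathcal H^{\alpha-s(p),p}_{FIO}}+\|u_1\|_{\mathcal H^{\alpha-s(p)-1,p}_{FIO}}.$$

The Hardy spaces $\mathcal H^{\sigma,p}_{FIO}$ for Fourier integral operators [S2, HPR] are recalled in §4.1. As usual, we prove the estimates for the finite-energy solution with Schwartz data, and the solution operator extends by density. For $d\le3$ the hypothesis on $r$ is automatic.

### 1.2. Previous results

For the Euclidean equation, such estimates were introduced by Schlag and Sogge [SS]. The range $\mathcal T_l\cup\mathcal T_u$ comes from the bilinear method of Tao and Vargas [TV] and the bilinear cone theorem of Wolff [W] and Tao [T]; see also Lee [L1]. Lee [L2] treated smooth variable coefficients. For constant coefficients one can now go further: see [BS, GWZ], and the recently announced proof of the Euclidean local smoothing conjecture [O], discussed in [Wa].

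For rough coefficients, Strichartz estimates are due to Smith [S1] and Tataru [Ta], and sharp fixed-time $L^p$ estimates to Hassell and Rozendaal [HR]. Theorem 1 is the main result of Rozendaal and Schippa [RS, Theorems 1.1 and 1.3], except that they obtain the endpoint only in the interior of $\mathcal T_l$.

Theirs is the only proof I know of. It extends the bilinear restriction theorem of Schippa and Tataru [ST] to asymptotically homogeneous symbols. It combines this with anisotropic rescaling, a Whitney decomposition, almost orthogonality in phase space and an $\varepsilon$-removal argument. It also imports the kernel bounds of [GT], the Strichartz estimates of [Ta], and the theory of rough wave equations and rough pseudodifferential operators on $\mathcal H^p_{FIO}$.

### 1.3. What is new

The main contribution is a proof that uses none of these results. Its inputs are textbook facts: interpolation, Bernstein's inequality, the Gauss lemma and energy estimates. The endpoint in the interior of $\mathcal T_u$ also appears to be new for rough coefficients; [RS, Appendix D] has it for the Euclidean equation.

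The new argument is in §3. Let $v$ be a wave of frequency $N$ and let $E=\{|v|>\lambda\}$. There are two steps.

1. The $TT^*$ kernel is concentrated within $1/N$ of a light cone. So in the Stein–Tomas argument, the measure of $E$ can be replaced by the largest measure of $E$ inside such a neighbourhood.
2. That measure is small. An $L^\infty$ bound on the data makes the averages of $v$ over flat discs of a suitable radius smaller than $\lambda/2$. Near a point of $E$ on a cone, $v$ must therefore have a large derivative tangent to the cone. The energy flux controls exactly these derivatives.

The following sketch, which is not used later, shows why this can replace the bilinear theorem. Let $v_1,v_2$ be angularly separated Euclidean half-waves of unit frequency and energy. The set $\{|v_2|>\lambda\}$ has measure $O(\lambda^{-2})$ near each cone along which $v_1$ propagates. Step 1 gives
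$$\int_{|v_2|>\lambda}|v_1|^2\lesssim\inf_\delta\big(\delta+\delta^{-\frac{d-1}2}\lambda^{-2}\big)\sim\lambda^{-\frac4{d+1}}.$$
So both waves exceed $\lambda$ on a set of measure $O(\lambda^{-2(d+3)/(d+1)})$, and this is Wolff's exponent.

The remaining ingredients are known in spirit, and we prove what we need. The packets and their rigid transport follow [SSS, S1]. Transporting the packet coefficients of the true solution follows [Ta, S3]. Kernel bounds like Lemma 4 appear in [S3, CS]. Iterating in an $L^p$ norm adapted to the packets is the idea of [HR], and we use a Besov version of this norm as in [RS2]. Energy estimates on light cones are used inside the induction on scales of [W, T].

**Notation.** The letters $N,M,K$ denote elements of $\{1,2,4,\dots\}$, and
$$\kappa=\frac{d-1}4=s(\infty).$$
We write $\Pi_\omega$ for the orthogonal projection onto $\omega^\perp$, and $\langle f_1,f_2\rangle=\int f_1\overline{f_2}$. The spectrum of a function is its Fourier support. Implicit constants are independent of $N$, and depend on $g$ only through its norms and its ellipticity constant.

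## 2. Packets and the geodesic flow

### 2.1. Packets

Let $\Sigma=\mathbb R^d\times S^{d-1}$, with points $\gamma=(x,\omega)$ and measure $d\gamma=dx\,d\omega$, where $d\omega$ has mass one. Put
$$\langle z\rangle_\omega=1+N|\omega\cdot z|+N^{1/2}|z|.$$
For a measurable family $\phi=(\phi_\gamma)_{\gamma\in\Sigma}$ of functions on $\mathbb R^d$, we write $\phi\in\mathcal P_N$ if
$$\operatorname{supp}\widehat{\phi_{x,\omega}}\subset S_\omega:=\big\{\xi:\langle\xi\rangle\sim N,\ \big|\xi-|\xi|\omega\big|\lesssim N^{1/2}\big\},\qquad |\phi_{x,\omega}(x+z)|\lesssim_m N^{d-\kappa}\langle z\rangle_\omega^{-m} \tag{2.1}$$
for all $m$, with uniform constants. For large $m$ the majorant in (2.1) has integral $\sim N^\kappa$. The class $\mathcal P_N$ is preserved by the following operations.

- **(R1)** Applying $N^{-1}\omega\cdot\nabla$, or $N^{-1/2}e\cdot\nabla$ for a unit vector $e\perp\omega$. To see this, reproduce $\phi_\gamma$ by a smooth multiplier adapted to a box containing $S_\omega$, and differentiate its kernel.
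- **(R2)** Multiplying by a function of $z$ that is $O(\langle z\rangle_\omega^2)$ and has spectrum in $\{|\xi|\lesssim N^{1/2}\}$.

Define $W_\phi f(\gamma)=\langle f,\phi_\gamma\rangle$, so that $W_\phi^*c=\int c(\gamma)\phi_\gamma\,d\gamma$.

**Lemma 2.** *Let $2\le p\le\infty$, $\phi\in\mathcal P_N$ and $\phi'\in\mathcal P_M$.*

*(a) $\|W_\phi\|_{p\to p}+\|W_\phi^*\|_{p\to p}\lesssim N^{s(p)}$.*

*(b) If $M\sim N$, $K\gtrsim N^{1/2}$, and $b$ has spectrum in $\{|\xi|\lesssim K\}$, then*
$$\|W_\phi\, b\,W_{\phi'}^*\|_{p\to p}\lesssim(K^2/N)^{2s(p)}\|b\|_\infty.$$

*Proof.* By interpolation it suffices to treat $p=2$ and $p=\infty$.

In $W_\phi f(\cdot,\omega)$ we may restrict $\hat f$ to $S_\omega$. Young's inequality then gives $\|W_\phi f(\cdot,\omega)\|_2\lesssim N^\kappa\|1_{S_\omega}\hat f\|_2$. Each $\xi$ lies in $S_\omega$ for a set of $\omega$ of measure $O(N^{-2\kappa})$. This proves (a), and hence (b), for $p=2$.

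For $p=\infty$, (a) follows by integrating (2.1). In (b), the spectra show that the value at $(x,\omega)$ involves only directions $\omega'$ with $|\omega'-\omega|\lesssim K/N$. The norm is therefore $\lesssim N^{2\kappa}(K/N)^{d-1}\|b\|_\infty=(K^2/N)^{2\kappa}\|b\|_\infty$. ∎

We now fix one family. Take smooth radial $\beta_N\ge0$ with $\sum_N\beta_N^2=1$, where $\beta_1$ is supported in $\{|\xi|\le2\}$ and, for $N\ge2$, $\beta_N=\beta(\cdot/N)$ is supported in $\{N/2\le|\xi|\le2N\}$. For $N=1$ let $\widehat{\Psi_\omega}=\beta_1$. For $N\ge2$ let
$$\widehat{\Psi_\omega}(\xi)=N^\kappa\beta_N(\xi)\,\chi_N\big(N\big|\xi/|\xi|-\omega\big|^2\big).$$
Here $\chi_N$ is a fixed bump function on $[-1,1]$ times a constant $\sim1$, chosen so that $\int\widehat{\Psi_\omega}^{\,2}d\omega=\beta_N^2$.

Write $\xi=N\ell\omega+N^{1/2}\zeta$ with $\zeta\perp\omega$. For $N\ge2$, the function $N^{-\kappa}\widehat{\Psi_\omega}$ has bounded derivatives in the *rescaled variables* $(\ell,\zeta)$, and is supported where $\ell\sim1$ and $|\zeta|\lesssim1$. Hence
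$$\psi_{x,\omega}(y):=\Psi_\omega(y-x)$$
defines a family in $\mathcal P_N$. Also $\Psi_{R\omega}(Rz)=\Psi_\omega(z)$ for orthogonal $R$.

Write $W_N=W_\psi$. Then $W_Nf(\cdot,\omega)=\widehat{\Psi_\omega}(D)f$ and $W_N^*W_N=\beta_N(D)^2$. Inserting $f=\sum_MW_M^*W_Mf$ and using Lemma 2(b) with $b=1$, we get
$$\|W_\phi f\|_p\lesssim\sum_{M\sim N}\|W_Mf\|_p\qquad(\phi\in\mathcal P_N,\ p\ge2). \tag{2.2}$$

### 2.2. The flow

Let $\eta\ge0$ be an even Schwartz function with integral one and compact spectrum. Put $g_N=g*N^{d/2}\eta(N^{1/2}\cdot)$. Then $g_N$ is uniformly elliptic, has spectrum in $\{|\xi|\lesssim N^{1/2}\}$, and satisfies
$$\|g-g_N\|_\infty\lesssim N^{-1},\qquad \|\partial^kg_N\|_\infty\lesssim_k N^{\max(k-2,0)/2}. \tag{2.3}$$
Let $a$ be the symmetric part of $g_N$, and let $H(x,\xi)=(a(x)\xi\cdot\xi)^{1/2}$. The Hamiltonian flow $\dot x=H_\xi$, $\dot\xi=-H_x$ induces, through $\omega=\xi/|\xi|$, a flow $\Phi_t$ on $\Sigma$:
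$$\dot x=a(x)\omega/H(x,\omega),\qquad \dot\omega=-\Pi_\omega H_x(x,\omega). \tag{2.4}$$
Let $X$ be its generator. On $\Sigma$ we have $H\sim1$ and $|XH|\lesssim1$.

The flow $\Phi_t$ preserves $d\mu=H^{-d}d\gamma$. Indeed, $\mu(A)$ is a constant times the Lebesgue measure of $\{(x,\xi):(x,\xi/|\xi|)\in A,\ H(x,\xi)\le1\}$, and the Hamiltonian flow preserves $H$ and $dx\,d\xi$.

Let $\rho=\rho_y$ be the distance from $y$ in the Riemannian metric $a^{-1}$. It is Lipschitz, $\rho(x)\sim|x-y|$, and $H(x,\nabla\rho)=1$ almost everywhere. There is a small $t_0>0$, independent of $N$ and $y$, such that
$$|\nabla^2\rho|\lesssim1/\rho\quad\text{where }0<\rho<10t_0, \tag{2.5}$$
and the Hamiltonian trajectories $(x_t,\xi_t)$ starting at $(y,\omega)$ satisfy, for $0<t<10t_0$,
$$\rho(x_t)=t,\qquad \nabla\rho(x_t)=\frac{\xi_t}{H(x_t,\xi_t)},\qquad |x_t(\omega)-x_t(\omega')|\sim t|\omega-\omega'|. \tag{2.6}$$

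To see this, let $(\mathsf x(\xi),\mathsf p(\xi))$ be the time-one flow of $H^2/2$ from $(y,\xi)$. The variational equations involve only two derivatives of $a$. For small $\xi$ they give $\mathsf x'=a(y)+O(|\xi|)$ and $\mathsf p'=\mathrm{Id}+O(|\xi|)$. So the exponential map $\mathsf x$ is a bi-Lipschitz diffeomorphism on a ball of fixed radius. There the Gauss lemma gives $\rho(\mathsf x(\xi))=H(y,\xi)$ and $(\rho\nabla\rho)(\mathsf x(\xi))=\mathsf p(\xi)$. This yields (2.6). It also shows that $\rho\nabla\rho$ is Lipschitz, which yields (2.5).

The next lemma says that a packet carried by the flow approximately solves the wave equation. Here $X$ acts on $\gamma$, while $\nabla$ and $D$ act on $y$.

**Lemma 3.** *We have*
$$X\psi_\gamma+iH(\gamma)\langle D\rangle\psi_\gamma\in N^{1/2}\mathcal P_N,\qquad X^2\psi_\gamma-\operatorname{div}(a\nabla\psi_\gamma)\in N\mathcal P_N.$$
*The second statement also holds with $g_N^{T}$ in place of $a$.*

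*Proof.* Put $z=y-x$ and $\Omega z=(\omega\cdot z)\dot\omega-(\dot\omega\cdot z)\omega$. Then $\Omega$ is antisymmetric and $\Omega\omega=\dot\omega$. The rotation symmetry of $\Psi$ gives
$$X\psi=-U\cdot\nabla\psi,\qquad U=\dot x+\Omega z.$$
Choose coordinates in which $\omega=e_1$ at the point considered, so that $\dot x_1=H$. By (R1) and (R2), $X\psi+H\partial_1\psi\in N^{1/2}\mathcal P_N$. The symbol $\langle\xi\rangle-\xi_1=(1+|\Pi_\omega\xi|^2)/(\langle\xi\rangle+\xi_1)$ is bounded on the spectrum of $\psi$, together with its derivatives in the rescaled variables. The first statement follows.

Differentiating again gives
$$X^2\psi=\sum_{i,j}U_iU_j\partial_i\partial_j\psi+(\Omega U-XU)\cdot\nabla\psi.$$
The vector $\Omega U-XU$ is affine in $z$, with bounded coefficients by (2.3). So the last term lies in $N\mathcal P_N$, as do the terms $(\partial g_N)\partial\psi$. It remains to treat $\sum\Theta_{ij}\partial_i\partial_j\psi$, where $\Theta(z)=U\otimes U-a(x+z)$.

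Clearly $\Theta_{ij}=O(1+|z|^2)$. By (2.4), $\Theta(0)\omega=H\dot x-a(x)\omega=0$, so $\Theta_{1j}=O(|z|+|z|^2)$. Again by (2.4),
$$\Theta_{11}=(H-\dot\omega\cdot z)^2-H(x+z,\omega)^2=-2H(\dot\omega+H_x)\cdot z+O(|z|^2)=O(|z_1|+|z|^2).$$
Thus (R2) applies to $N\Theta_{11}$, $N^{1/2}\Theta_{1j}$ and $\Theta_{ij}$. Together with (R1), this proves the second statement. ∎

## 3. The main estimate

Fix $N$ and let $I=[-t_0,t_0]$. We study the superposition of moving packets
$$Tc(t,y)=\int_\Sigma c(\gamma)\,\psi_{\Phi_t\gamma}(y)\,d\mu(\gamma)=W_N^*\big(H^{-d}\,c\circ\Phi_{-t}\big)(y),\qquad t\in I.$$
By Lemma 2(a) and (2.1),
$$\|Tc(t)\|_p\lesssim N^{s(p)}\|c\|_p\quad(2\le p\le\infty),\qquad \|Tc\|_\infty\lesssim N^{d-\kappa}\|c\|_1. \tag{3.1}$$
A time derivative replaces $\psi$ by $X\psi$. So with $v=Tc$ and $\Box=\partial_t^2-\operatorname{div}a\nabla$, Lemmas 2(a) and 3 give
$$\|\nabla_{t,y}v(t)\|_2+\|\Box v(t)\|_2\lesssim N\|c\|_2. \tag{3.2}$$

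The kernel of $TT^*$, with the adjoint taken in $L^2(\mu)$, is $\mathcal K_{t-t'}(y,y')$, where
$$\mathcal K_\tau(y,y')=\int\psi_{\Phi_\tau\gamma}(y)\,\overline{\psi_\gamma(y')}\,d\mu(\gamma).$$
It obeys the same bound as the Euclidean wave kernel. We prove this in §5 by integration by parts.

**Lemma 4.** *For $N^{-1}\le|\tau|\le2t_0$ and all $m$,*
$$|\mathcal K_\tau(y,y')|\lesssim_m N^d(N|\tau|)^{-\frac{d-1}2}\big(1+N\big|\rho_{y'}(y)-|\tau|\big|\big)^{-m}.$$

A *$\delta$-shell* is a set of the form
$$\Gamma=\big\{(t,x)\in I\times\mathbb R^d:\ \delta\le\rho_y(x)\le4t_0,\ \ |\rho_y(x)\mp(t-t_1)|\le N^{-1}\big\},$$
where $y\in\mathbb R^d$ and $t_1\in\mathbb R$. It is a thickened light cone with its tip removed.

### 3.1. The $TT^*$ argument

**Lemma 5.** *Let $\delta\ge N^{-1}$ and $E\subset I\times\mathbb R^d$. If $|E\cap\Gamma|\le V$ for every $\delta$-shell $\Gamma$, then*
$$\int_E|Tc|^2\lesssim\big(\delta+N^{\frac{d+1}2}\delta^{-\frac{d-1}2}V\big)\|c\|_2^2.$$

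*Proof.* We bound $1_ETT^*1_E$ on $L^2$. The part with $|t-t'|\le2\delta$ has norm $O(\delta)$, by (3.1) with $p=2$.

For the rest we use Schur's test. Fix $(t',y')$, and write $\tau=t-t'$ and $\rho=\rho_{y'}(y)$, with $|\tau|>2\delta$. Where $|\rho-|\tau||\ge|\tau|/2$, Lemma 4 gives
$$|\mathcal K_\tau(y,y')|\lesssim N^d(1+N|\tau|+N|y-y'|)^{-d-2}.$$
The integral of this in $(t,y)$ is $O(1/N)=O(\delta)$.

In the remaining region $\delta\le\rho\le3t_0$. Split it according to the sign of $\tau$ and the integer $j$ nearest to $N(\rho-|\tau|)$. Each piece lies in a $\delta$-shell, and on it $|\mathcal K_\tau|\lesssim N^d(N\delta)^{-(d-1)/2}\langle j\rangle^{-2}$. Integrate over $E$ and sum in $j$. ∎

### 3.2. Level sets are small on shells

Fix a smooth radial probability density $\varrho$ supported in the unit ball of $\mathbb R^{d-1}$. For $h>0$ and a unit vector $n$, define the average over a flat disc of radius $h$ by
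$$A_nf(x)=\int_{n^\perp}f(x+hw)\varrho(w)\,dw.$$

**Lemma 6.** *There is a constant $C_0$ such that, for $N^{-1}\le h\le N^{-1/2}$, all $n$ and all $t\in I$,*
$$\|A_nTc(t)\|_\infty\le C_0N^\kappa(Nh)^{1-d}\|c\|_\infty.$$

*Proof.* Let $\theta=|\Pi_n\omega|$. We claim that
$$\|A_n\Psi_\omega\|_1\lesssim N^\kappa(1+Nh\theta)^{-d}.$$
The lemma follows by integrating this in $\omega$.

If $\theta\le CN^{-1/2}$, then $Nh\theta\le C$ and the claim is trivial. Otherwise put $e=\Pi_n\omega/\theta\in n^\perp$. In the rescaled variables,
$$\frac{e\cdot\xi}{N\theta}=\ell+\frac{e\cdot\zeta}{N^{1/2}\theta}.$$
For $C$ large, this is $\sim1$ on the spectrum of $\Psi_\omega$ and has bounded derivatives. Hence $\Psi_\omega=(N\theta)^{-d}(e\cdot\nabla)^d\Psi'$ with $\|\Psi'\|_1\lesssim N^\kappa$. Integrating by parts $d$ times in $w$ proves the claim. ∎

By (3.1) we may also assume that $\|Tc\|_\infty\le C_0N^\kappa\|c\|_\infty$.

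**Lemma 7.** *Let $\|c\|_\infty\le1$ and $h\ge N^{-1}$. Put $\lambda=2C_0N^\kappa(Nh)^{1-d}$ and $E=\{|Tc|>\lambda\}$. If $\delta\ge C_1Nh^2$, with $C_1$ a large constant, then every $\delta$-shell $\Gamma$ satisfies*
$$|E\cap\Gamma|\lesssim\lambda^{-2}Nh^2\|c\|_2^2.$$

*Proof.* If $h>N^{-1/2}$, this follows from Chebyshev's inequality and (3.1). So let $h\le N^{-1/2}$, and write $v=Tc$ and $\rho=\rho_y$. We treat the shell around $\rho=t-t_1$; for the other sign, replace $v(t)$ by $v(-t)$. Let
$$\Gamma^*=\{(t,x)\in I\times\mathbb R^d:\ \rho\ge\delta/2,\ |\rho-(t-t_1)|\le2/N\}.$$

*The energy flux.* Write $|\xi|_a^2=a\xi\cdot\bar\xi$ and $\mathsf e=\frac12(|v_t|^2+|\nabla v|_a^2)$. Then
$$\partial_t\mathsf e=\operatorname{div}\operatorname{Re}(\bar v_t\,a\nabla v)+\operatorname{Re}(\bar v_t\Box v).$$
Multiply by $\chi=\chi(N(\rho-t+t_1))$, where $\chi$ is smooth and nondecreasing, with $\chi'$ compactly supported and $\chi'\ge1$ on $[-2,2]$. Since $|\nabla\rho|_a=1$, we obtain
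$$\frac{d}{dt}\int\chi\,\mathsf e\,dx=-\frac N2\int\chi'\,|\nabla v+v_t\nabla\rho|_a^2\,dx+\int\chi\operatorname{Re}(\bar v_t\Box v)\,dx.$$
Integrating over $I$ and using (3.2) gives
$$\int_{\Gamma^*}|\nabla v+v_t\nabla\rho|^2\lesssim N\|c\|_2^2.$$

On $\Gamma^*$ we have $\rho\sim t-t_1\gtrsim\delta$, because $\delta\ge C_1/N$. So (3.2) also gives
$$\int_{\Gamma^*}\rho^{-2}|v_t|^2\lesssim\delta^{-1}N^2\|c\|_2^2.$$
As $\delta\ge Nh^2$, these two bounds show that
$$G:=h|\nabla v+v_t\nabla\rho|+h^2\rho^{-1}|v_t|\qquad\text{satisfies}\qquad\int_{\Gamma^*}G^2\lesssim Nh^2\|c\|_2^2. \tag{3.3}$$

*A Poincaré inequality along the cone.* Tile $\mathbb R^d$ by cubes of side $h$. Let $Q$ be a cube meeting $\{\delta\le\rho\le4t_0\}$, and let $n$ be the direction of $\nabla\rho$ at its centre. Since $h\le\delta/C_1$, the function $\rho$ varies by at most a factor $2$ on $3Q$. By (2.5), for $w\perp n$ with $|w|\le1$,
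$$|hw\cdot\nabla\rho|\lesssim h^2/\rho\lesssim(C_1N)^{-1}\quad\text{on }3Q.$$
This has two consequences. First, $|hw\cdot\nabla v|\lesssim G$ on $I\times3Q$. Second, if $(t,x)\in\Gamma$ and $x\in Q$, then $(t,x+\vartheta hw)\in\Gamma^*\cap(I\times3Q)$ for $0\le\vartheta\le1$.

Lemma 6 gives $|A_nv|\le\lambda/2$. So for $(t,x)\in E\cap\Gamma$ with $x\in Q$,
$$\frac\lambda2\le|v-A_nv|(t,x)\lesssim\int_{n^\perp}\int_0^1G(t,x+\vartheta hw)\,d\vartheta\,\varrho(w)\,dw.$$
Minkowski's inequality yields
$$\lambda^2|E\cap\Gamma\cap(I\times Q)|\lesssim\int_{\Gamma^*\cap(I\times3Q)}G^2.$$
Sum over $Q$ and use (3.3). ∎

### 3.3. The estimate for $T$

Put $\sigma(p,q)=\alpha(p,q)-s(p)$. This is an affine function of $(\frac1p,\frac1q)$ on each triangle. Its values at $(0,0)$, $(\frac12,\frac12)$, $(1,0)$ and $\mathfrak Q$ are, respectively,
$$\kappa,\qquad 0,\qquad d-\kappa,\qquad \frac d{(d+1)q_*}.$$
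In particular $\sigma(p,q)\ge0$ on both triangles.

**Proposition 8.** *On $(\mathcal T_l\cup\mathcal T_u)\setminus\{\mathfrak Q\}$ we have*
$$\|Tc\|_{L^q(I\times\mathbb R^d)}\lesssim N^{\sigma(p,q)}\|c\|_p.$$
*At $\mathfrak Q$ this holds with an extra factor $N^\varepsilon$, for every $\varepsilon>0$.*

*Proof.* We first prove the restricted weak type bound
$$\lambda\,|\{|T1_F|>\lambda\}|^{1/q}\lesssim N^{\sigma(p,q)}|F|^{1/p} \tag{3.4}$$
at $\mathfrak Q$. Let $F\subset\Sigma$ have finite measure, and suppose that $E=\{|T1_F|>\lambda\}$ is nonempty. Define $h$ by $\lambda=2C_0N^\kappa(Nh)^{1-d}$, and put
$$V=\lambda^{-2}Nh^2|F|\sim N^{-1/2}\lambda^{-\frac{2d}{d-1}}|F|.$$
Since $E$ is nonempty, the two $L^\infty$ bounds for $T$ give $h\ge1/N$ and $\lambda\lesssim N^{d-\kappa}|F|$. The latter implies
$$V\gtrsim\lambda^{-1}N^{1+\kappa-d}h^2\sim h^{d+1}.$$
Therefore $\delta:=C_2NV^{2/(d+1)}$ is at least $C_1Nh^2$ if $C_2$ is large. By Lemma 7, $|E\cap\Gamma|\lesssim V$ for all $\delta$-shells. Lemma 5 then gives
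$$\lambda^2|E|\lesssim NV^{\frac2{d+1}}|F|\sim N^{\frac d{d+1}}\lambda^{-\frac{4d}{d^2-1}}|F|^{\frac{d+3}{d+1}}.$$
Since $q_*=2+\frac{4d}{d^2-1}$ and $\frac{q_*}{p_*}=\frac{d+3}{d+1}$, this is (3.4) at $\mathfrak Q$.

At the other three vertices the strong bound is contained in (3.1). Taking geometric means gives (3.4) on both triangles. On the edge $q=\infty$, the strong bound follows from the Riesz–Thorin theorem.

Every remaining point other than $\mathfrak Q$ is interior to a segment that lies in one triangle and is neither horizontal nor vertical. Since $p\le q$, the Marcinkiewicz theorem for restricted weak type [SW, Ch. V, §3] gives the strong bound at such a point.

Finally, $\mathfrak Q$ lies on the segment from $(1,0)$ to $(\frac{d-1}{2d},\frac{d-1}{2d})$. Interpolate between (3.1) at the latter point and the strong bound at a point of $\mathcal T_l\cap\mathcal T_u$ close to $\mathfrak Q$. This gives the last claim. ∎

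## 4. Proof of Theorem 1

Fix $2\le p<\infty$ and write $s=s(p)$.

### 4.1. An adapted norm

Define
$$\|f\|_{B^\sigma}=\|N^\sigma W_Nf\|_{\ell^pL^p}=\Big(\sum_NN^{\sigma p}\|W_Nf\|_{L^p(\Sigma)}^p\Big)^{1/p}.$$
By Bernstein's inequality, $\|\langle D\rangle^{\sigma'}f\|_{B^\sigma}\sim\|f\|_{B^{\sigma+\sigma'}}$. We claim that
$$\|f\|_{B^\sigma}\lesssim\|f\|_{W^{\sigma+s,p}},\qquad\|f\|_{B^\sigma}\lesssim\|f\|_{\mathcal H^{\sigma,p}_{FIO}}. \tag{4.1}$$
Interpolating between the exponents $2$ and $\infty$ gives
$$\sum_M\|\beta_M(D)f\|_p^p\lesssim\|f\|_p^p. \tag{4.2}$$
Together with Lemma 2(a), this proves the first inequality in (4.1).

For the second, recall from [RS, Definition 2.1] that $\mathcal H^{\sigma,p}_{FIO}=\langle D\rangle^{-\sigma}\mathcal H^p_{FIO}$ and
$$\|f\|_{\mathcal H^p_{FIO}}=\|\varphi_0(D)f\|_p+\Big(\int\|\varphi_\omega(D)f\|_p^p\,d\omega\Big)^{1/p}.$$
Here $\varphi_0\in C_c^\infty$ equals $1$ for $|\xi|\le2$. The functions $\varphi_\omega\ge0$ are supported where $|\xi|\ge\frac14$ and $|\xi/|\xi|-\omega|\le|\xi|^{-1/2}$. They satisfy $|(\omega\cdot\nabla)^j\partial^k\varphi_\omega|\lesssim|\xi|^{\kappa-j-k/2}$, and $\int\varphi_\omega^2\,d\omega=1$ for $|\xi|\ge1$.

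For $M\ge2$, the multipliers $\beta_M\varphi_\omega$ therefore define a family $\phi^M\in\mathcal P_M$ with $W_{\phi^M}^*W_{\phi^M}=\beta_M(D)^2$. For $M=1$ use $\beta_1$. As in (2.2), we get $\|W_Nf\|_p\lesssim\sum_{M\sim N}\|W_{\phi^M}f\|_p$. Applying (4.2) to each $\varphi_\omega(D)f$ completes the proof of (4.1).

### 4.2. The rough part of the coefficients

From now on, $X$, $H$, $\Phi_t$ and $T$ are those associated with the frequency $N$ under consideration.

**Lemma 9.** *Let $2s+1<r$ and $0\le\sigma<r-s$. Put $R_Nf=W_N\operatorname{div}(g\nabla f)-X^2W_Nf$. Then*
$$\|N^{\sigma-1}R_Nf\|_{\ell^pL^p}\lesssim\|f\|_{B^\sigma}.$$

*Proof.* We have
$$R_Nf(\gamma)=\big\langle f,\operatorname{div}(g_N^T\nabla\psi_\gamma)-X^2\psi_\gamma\big\rangle-\big\langle(g-g_N)\nabla f,\nabla\psi_\gamma\big\rangle.$$
The first term is handled by Lemma 3 and (2.2).

In the second term insert $f=\sum_MW_M^*W_Mf$. It becomes a finite sum of expressions
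$$\sum_MNM\,\big(W_\phi\,b\,W_{\phi'}^*\big)W_Mf,$$
where $\phi\in\mathcal P_N$, $\phi'\in\mathcal P_M$, and $b$ is an entry of $g-g_N$. Let $A_{NM}=\|W_\phi bW_{\phi'}^*\|_{p\to p}$. By Schur's test it suffices to find $\varepsilon>0$ such that
$$N^\sigma M^{1-\sigma}A_{NM}\lesssim\min(M/N,N/M)^\varepsilon. \tag{4.3}$$
We know that $\|b\|_\infty\lesssim N^{-1}$, and that $b_K=\beta_K(D)^2b$ satisfies $\|b_K\|_\infty\lesssim K^{-r}$.

Suppose $M\sim N$. Apply Lemma 2(b) to $\sum_{K\le N^{1/2}}b_K$, and to each $b_K$ with $N^{1/2}<K\le N$. Apply Lemma 2(a) to the rest. This gives
$$A_{NM}\lesssim N^{-1}+\sum_{N^{1/2}<K\le N}K^{-r}(K^2/N)^{2s}+N^{2s-r}.$$
Since $r\ge2$, we have $K^{-r}\le N^{-1}(K^2/N)^{1-r}$ for $K\le N$. Since $2s+1<r$, it follows that $A_{NM}\lesssim N^{-1}$, which is (4.3).

If $M\ll N$ or $M\gg N$, only $K\sim\max(M,N)$ contributes. Lemma 2(a) then gives $A_{NM}\lesssim(NM)^s\max(M,N)^{-r}$. So the left side of (4.3) is at most a constant times
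$$(M/N)^{r-s-\sigma}M^{2s+1-r}\quad(M\ll N),\qquad (N/M)^{r-s-1+\sigma}N^{2s+1-r}\quad(M\gg N).$$
Both bounds imply (4.3). ∎

### 4.3. Conclusion of the proof

Let $\sigma=\alpha-s$. In case 1 we may decrease $\alpha$, so in both cases we may assume $0\le\sigma<r-s$. Put
$$\mathcal E(t)=\|u(t)\|_{B^\sigma}+\|\partial_tu(t)\|_{B^{\sigma-1}}.$$
We will prove that
$$\sup_{0\le t\le t_0}\mathcal E(t)+\|u\|_{L^q([0,t_0]\times\mathbb R^d)}\lesssim\mathcal E(0). \tag{4.4}$$
Applying this on $\lceil1/t_0\rceil$ consecutive intervals and using (4.1) gives the theorem.

We may assume that $g$ has bounded derivatives of all orders. Indeed, mollifying $g$ preserves its norms and ellipticity. The corresponding solutions are bounded in the energy space, since the antisymmetric part of $g$ contributes only a first-order term with bounded coefficients. They converge weakly to the unique finite-energy solution of (1.1), and the $L^q$ bound passes to the limit. With this assumption, $u$ is smooth in $t$ with values in every $W^{k,2}$, so $\mathcal E$ is finite and continuous.

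**Step 1: transport equations.** By (1.1), $(\partial_t^2-X^2)W_Nu=R_Nu$. Hence
$$c_N^\pm:=(\partial_t\mp X)W_Nu\qquad\text{satisfies}\qquad(\partial_t\pm X)c_N^\pm=R_Nu.$$
By Lemma 3, for some $\phi\in\mathcal P_N$,
$$c_N^\pm=W_N\partial_tu\mp iH\,W_N\langle D\rangle u\mp N^{1/2}W_\phi u. \tag{4.5}$$
Put $\tilde c_N^\pm(t)=(H^{d-1}c_N^\pm(t))\circ\Phi_{\pm t}$. Then $\|\tilde c_N^\pm(t)\|_p\sim\|c_N^\pm(t)\|_p$, and
$$\partial_t\tilde c_N^\pm=\big(H^{d-1}R_Nu\pm(XH^{d-1})c_N^\pm\big)\circ\Phi_{\pm t}.$$
So (4.5), (2.2) and Lemma 9 give
$$\|N^{\sigma-1}\tilde c_N^\pm(t)\|_{\ell^pL^p}+\|N^{\sigma-1}\partial_t\tilde c_N^\pm(t)\|_{\ell^pL^p}\lesssim\mathcal E(t). \tag{4.6}$$

**Step 2: the fixed-time bound.** Adding and subtracting the two identities (4.5) gives
$$\mathcal E\lesssim\sum_\pm\|N^{\sigma-1}\tilde c_N^\pm\|_{\ell^pL^p}+\|u\|_{B^{\sigma-1/2}}.$$
Since $\|u\|_{B^{\sigma-1/2}}\le\mathcal E^{1/2}\|u\|_{B^{\sigma-1}}^{1/2}$, we may replace the last term by $\|u\|_{B^{\sigma-1}}$. Now use the fundamental theorem of calculus, (4.6) and $\|\partial_tu\|_{B^{\sigma-1}}\le\mathcal E$. We get
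$$\mathcal E(t)\lesssim\mathcal E(0)+\int_0^t\mathcal E(t')\,dt'.$$
By Gronwall's inequality, $\mathcal E(t)\lesssim\mathcal E(0)$ on $[0,t_0]$.

**Step 3: one frequency.** Let $u_N=\beta_N(D)^2u$. By (4.5),
$$\langle D\rangle u_N=\frac1{2i}W_N^*\big(H^{-1}(c_N^--c_N^+)\big)+iN^{1/2}W_N^*\big(H^{-1}W_\phi u\big). \tag{4.7}$$
The invariance of $\mu$ gives
$$W_N^*\big(H^{-1}c_N^\pm(t)\big)=[T\tilde c_N^\pm(t)](\pm t)=[T\tilde c_N^\pm(0)](\pm t)+\int_0^t[T\partial_t\tilde c_N^\pm(t')](\pm t)\,dt'.$$
By Minkowski's inequality, its norm in $L^q([0,t_0]\times\mathbb R^d)$ is at most $\|T\|_{p\to q}N^{1-\sigma}\Lambda_N$, where
$$\Lambda_N=N^{\sigma-1}\sum_\pm\Big(\|\tilde c_N^\pm(0)\|_p+\int_0^{t_0}\|\partial_t\tilde c_N^\pm\|_p\,dt\Big).$$
By (4.6) and Step 2, $\|\Lambda_N\|_{\ell^p}\lesssim\mathcal E(0)$.

For the last term of (4.7), use Bernstein's inequality, Lemma 2(a) and (2.2). At each time its $L^q$ norm is $\lesssim N^{\frac12+s+d(\frac1p-\frac1q)-\sigma}\mathcal E(0)$. The first entry in the definition of $\alpha(p,q)$ shows that $s+d(\frac1p-\frac1q)\le\sigma(p,q)+\frac1q$. With Proposition 8 we conclude that
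$$\|u_N\|_{L^q([0,t_0]\times\mathbb R^d)}\lesssim N^{\sigma(p,q)-\sigma}\big(\Lambda_N+N^{\frac1q-\frac12}\mathcal E(0)\big), \tag{4.8}$$
with an extra factor $N^\varepsilon$ at $\mathfrak Q$. For fixed $p$ and $\sigma$, this holds for every $q>p$ with $(\frac1p,\frac1q)\in\mathcal T_l\cup\mathcal T_u$. Since $q>2$, the bracket has $\ell^p$ norm $\lesssim\mathcal E(0)$.

**Step 4: summation.** In case 1 we have $\sigma>\sigma(p,q)$, and we sum (4.8) by the triangle inequality.

In case 2, let $\frac1{q_\pm}=\frac1q\mp\varepsilon$, with $\varepsilon$ so small that both points $(\frac1p,\frac1{q_\pm})$ stay in the same open triangle. Then $\sigma(p,q_\pm)=\sigma\pm\vartheta$ for some $\vartheta>0$. We have $L^q=(L^{q_-},L^{q_+})_{1/2,q}$, and the $J$-method of real interpolation [BL, §§3.2, 3.3, 5.3] gives
$$\Big\|\sum_Nu_N\Big\|_q\lesssim\Big\|\max\big(N^{\vartheta}\|u_N\|_{q_-},\,N^{-\vartheta}\|u_N\|_{q_+}\big)\Big\|_{\ell^q}.$$
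By (4.8) for $q_\pm$ and the inclusion $\ell^p\subset\ell^q$, the right side is $\lesssim\mathcal E(0)$. This proves (4.4), and hence Theorem 1, once Lemma 4 is proved. ∎

## 5. Proof of the kernel bound

We now prove Lemma 4. Since $\mathcal K_{-\tau}(y,y')=\overline{\mathcal K_\tau(y',y)}$, we may assume $\tau>0$. Since $N\tau\ge1$ and $t_0$ is small, $N\ge2$. Put $\nu=(N\tau)^{-1/2}$, so that
$$\tau\nu\le N^{-1/2}\le\nu\le1,\qquad\tau\nu^2=N^{-1}.$$

**Reduction to one cap.** Split the integral defining $\mathcal K_\tau$ by a smooth partition of unity in $\omega$. Use caps of radius $\nu/2$ whose centres $\bar\omega$ are $\gtrsim\nu$-separated.

Parametrize a cap as $\omega=R(\theta)e_1$, with $\theta$ in the unit ball of $\mathbb R^{d-1}$ and $R(\theta)\in SO(d)$. We can arrange that $\partial^k_\theta R=O(\nu)$ for $k\ge1$, and that $\omega$ and the vectors $\nu^{-1}\partial_{\theta_j}\omega$ form a uniformly nondegenerate basis.

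Substitute $x=y'-R(\theta)z$. Then $\psi_\gamma(y')=\Psi_{e_1}(z)$ does not depend on $\theta$, and the cap contributes
$$\nu^{d-1}\int\overline{\Psi_{e_1}(z)}\,J(z)\,dz,\qquad J(z)=\int\chi(\theta)H(x,\omega)^{-d}\,\Psi_{\omega_\tau}(y-x_\tau)\,d\theta.$$
Here $\chi$ is a bump function, $(x_t,\xi_t)$ is the Hamiltonian trajectory from $(x,\omega)$, and $\omega_t=\xi_t/|\xi_t|$. Let $(\bar x_t,\bar\xi_t)$ be the trajectory from $(y',\bar\omega)$, and put
$$e=y-\bar x_\tau,\qquad L=N|\bar\xi_\tau\cdot e|+N\nu|e|,\qquad Z=\langle z\rangle_{e_1}.$$
Write $A\lessapprox B$ for $A\lesssim Z^CB$, where $C$ may depend on $m$ and on the number of derivatives taken. We will show that, for all $m$,
$$|J(z)|\lessapprox N^{d-\kappa}(1+L)^{-m}. \tag{5.1}$$

This suffices. The decay of $\Psi_{e_1}$ absorbs the powers of $Z$, so the cap contributes $O(N^d\nu^{d-1}(1+L)^{-m})$. Next,
$$N|\rho_{y'}(y)-\tau|\lesssim N|\bar\xi_\tau\cdot e|+N|e|^2/\tau\lesssim(1+L)^2.$$
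For $|e|\ll\tau$ this follows from (2.5), (2.6) and Taylor's formula; otherwise it follows from the Lipschitz bound for $\rho_{y'}$. Finally, by (2.6) the points $\bar x_\tau$ of different caps are separated by $\gtrsim\tau\nu=(N\nu)^{-1}$. Hence $\sum_{\text{caps}}(1+L)^{-d-1}\lesssim1$, and Lemma 4 follows.

**A trivial case.** The Hamiltonian vector field $\mathbf H$ is uniformly Lipschitz where $|\xi|\sim1$. So for $0\le t\le\tau$ the two trajectories stay within $O(|z|+\nu)$ of each other. Integrating $\dot x$ then gives
$$|\xi_t-\bar\xi_t|\lesssim Z\nu,\qquad|x_t-\bar x_t|\lesssim|z|+\tau\nu\lesssim ZN^{-1/2}. \tag{5.2}$$
By (2.1), $|J|\lessapprox N^{d-\kappa}(1+N^{1/2}|e|)^{-m}$. This proves (5.1) if $L\le1$. It also proves (5.1) if $|z|+|e|\ge1$, since then $L\lesssim N|e|\le Z(1+N^{1/2}|e|)^2$. From now on, $L\ge1$ and $|z|,|e|\le1$.

**Derivatives of the flow.** Write $f=\mathcal O(B)$ if $f$ and all its $\theta$-derivatives are $\lessapprox B$. We claim that, for $0\le t\le\tau$,
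$$x_t-\bar x_t=\mathcal O(N^{-1/2}),\qquad\xi_t-\bar\xi_t=\mathcal O(\nu),\qquad \mathsf s_t:=\xi_t\cdot(x_t-\bar x_t)=\mathcal O(N^{-1}). \tag{5.3}$$
These hold at $t=0$, where $\mathsf s_0=-z_1$.

We prove the first two by induction on the order $k$ of the derivative. The case $k=0$ is (5.2). Let $Y=(x_t,\xi_t)$. By (2.3), $\nabla\mathbf H$ is bounded, each further $x$-derivative costs $N^{1/2}$, and each $\xi$-derivative costs $O(1)$. So the induction hypothesis gives $|\partial_\theta^j[\nabla\mathbf H(Y)]|\lessapprox1$ for $j<k$. Differentiating $\partial_\theta\dot Y=\nabla\mathbf H(Y)\partial_\theta Y$ a further $k-1$ times gives
$$|\partial_\theta^k\dot Y-\nabla\mathbf H(Y)\,\partial_\theta^kY|\lessapprox\nu.$$
By Gronwall's inequality, $|\partial_\theta^kY|+|\partial_\theta^k\dot Y|\lessapprox\nu$. Hence $|\partial_\theta^kx_t|\lessapprox N^{-1/2}+\tau\nu\lesssim N^{-1/2}$, which closes the induction.

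For $k=1$ no power of $Z$ is needed, because $|z|\le1$. Thus $|\partial_\theta\xi_\tau-\partial_\theta\omega|\lesssim\tau\nu$, and also $|\xi_\tau-\omega|\lesssim\tau$. If $t_0$ is small, it follows that
$$\xi_\tau\text{ and the vectors }\nu^{-1}\partial_{\theta_j}\xi_\tau\text{ form a uniformly nondegenerate basis.} \tag{5.4}$$

For $\mathsf s_t$ we use Euler's identity $\xi\cdot H_\xi=H$. Dropping the subscript $t$,
$$\dot{\mathsf s}=\big[H(\bar x,\xi)-H(\bar x,\bar\xi)-H_\xi(\bar x,\bar\xi)\cdot(\xi-\bar\xi)\big]-\big[H(\bar x,\xi)-H(x,\xi)-H_x(x,\xi)\cdot(\bar x-x)\big].$$
Both brackets are second-order Taylor remainders. By their integral form and the first two bounds of (5.3), $\dot{\mathsf s}=\mathcal O(\nu^2+N^{-1})$. Integrating over $[0,t]$ completes the proof of (5.3).

**Integration by parts.** Fourier inversion in the rescaled variables gives
$$\Psi_\omega(w)=N^{d-\kappa}\int e^{iN\ell\,\omega\cdot w}\,\mathcal G(\ell,N^{1/2}\Pi_\omega w)\,d\ell.$$
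Here $\mathcal G$ is smooth on $\mathbb R\times\mathbb R^d$ with bounded derivatives, radial in its second argument, independent of $\omega$, and supported where $\ell\sim1$. Replace $\ell$ by $\ell|\xi_\tau|$ and use $\xi_\tau\cdot(y-x_\tau)=\xi_\tau\cdot e-\mathsf s_\tau$. We obtain
$$J=N^{d-\kappa}\iint e^{iN\ell\,\xi_\tau\cdot e}\,\mathcal B(\ell,\theta)\,d\ell\,d\theta,$$
where
$$\mathcal B=\chi(\theta)H(x,\omega)^{-d}\,|\xi_\tau|\,e^{-iN\ell\mathsf s_\tau}\,\mathcal G\big(\ell|\xi_\tau|,\,N^{1/2}\Pi_{\omega_\tau}(y-x_\tau)\big).$$
The amplitude $\mathcal B$ is supported in a fixed compact set. By (5.3), its derivatives of order $k$ are $\lessapprox(1+N^{1/2}\nu|e|)^k$. This is $\lesssim L^{k/2}$, because $\nu|e|\le1$.

By (5.3), all derivatives of the phase $N\ell\,\xi_\tau\cdot e$ are $\lessapprox L$. By (5.4) and (5.2), its gradient in $(\ell,\theta)$ has size
$$\gtrsim N|\xi_\tau\cdot e|+N\nu|e|\gtrsim L/Z.$$
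Each integration by parts therefore gains $L^{-1/2}$, at the cost of a power of $Z$. Doing this $2m$ times proves (5.1). ∎

## 6. Two supplements

Rozendaal and Schippa also record the following extensions of their theorem. The proof above gives them too.

**A forcing term.** By Duhamel's formula and Minkowski's inequality, one may add a forcing term to (1.1). Its norm in $L^1([0,1];W^{\alpha-1,p})$, or in $L^1([0,1];\mathcal H^{\alpha-s(p)-1,p}_{FIO})$, is then added to the right side in Theorem 1.

**The borderline $r=\alpha(p,q)$.** Suppose that $r>2s+1$ is an integer and $g\in W^{r,\infty}$. Then case 2 of Theorem 1 also holds when $\alpha(p,q)=r$.

We only need Lemma 9 for $\sigma=r-s$, and only the terms with $M\ll N$ need a new argument. In these terms, $g-g_N$ may be replaced by $g^{>M}=\sum_{K>M}\beta_K(D)^2g$, which satisfies $\|\partial^jg^{>M}\|_\infty\lesssim M^{j-r}$ for $j\le r$. Fix $M$. By (2.2), (4.1), the Leibniz rule and Lemma 2(a), all $N\gg M$ together contribute at most a constant times
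$$\|g^{>M}\nabla\beta_M(D)^2f\|_{W^{r,p}}\lesssim M\|\beta_M(D)^2f\|_p\lesssim M^{2s+1-r}\|f\|_{B^\sigma}.$$
This is summable in $M$.
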